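\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithm}
\usepackage{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\kl}{\operatorname{kl}}

\begin{document}

\title{Provably avoiding convergence stagnation in quantum circuit evolution through an entropic adaptive cost function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum circuit evolution (QCE) treats binary optimization problems by mutating a circuit at random and keeping the best result. An adaptive cost function (ACF) that discards infeasible measurements was recently reported to remove the stagnation of this method on set partitioning instances of up to 20 qubits, but no convergence bound accompanies it. In this paper, we introduce an entropic cost function (ECF) that accumulates the violations instead of discarding them. For every feasible instance, QCE-ECF uses polynomially many generations and shots to produce a list of depth-one circuits, one of which yields each optimal solution with probability $\Omega(e^{-H^*})$. Here $H^*$ is the largest entropy of a fractional solution that costs no more than the optimum. In particular, every instance with an integral linear relaxation is solved exactly with polynomial resources. This class contains instances on which elitist QCE-ACF and constant-depth QAOA provably need exponentially many shots. Finally, the guarantee survives any constant readout error rate below $1/2$. The results are analytical, and no advantage over classical algorithms is claimed.
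\end{abstract}

\section{Introduction}
Many scheduling tasks in industry are binary linear programs, and they have become standard tests for variational quantum algorithms. The best known of these is the quantum approximate optimization algorithm (QAOA) \cite{qaoa}, in which a classical routine tunes the angles of a fixed circuit. That routine can stall, and shallow QAOA circuits are also limited by their locality \cite{bravyi,fgg}.

Quantum Circuit Evolution (QCE), due to Franken et al.\ \cite{franken}, replaces the tuning routine with random mutation and selection. Fernandez, Bloot and Moret \cite{acf} observed that QCE with its default cost function (DCF) stagnates on the set partitioning problem. They proposed an adaptive cost function (ACF) that averages over the feasible measurements, as does the in-constraint energy of Hao et al.\ \cite{hao}. In their simulations with 14 and 20 qubits, QCE-ACF reached the optimum faster than QAOA. The same authors later studied a counterdiabatic-inspired variant of QCE, which still stagnated on some instances \cite{apcd}. None of these works bounds the number of generations.

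Other costs have been proposed for variational optimization. They include the conditional value at risk (CVaR) \cite{cvar}, penalties on squared expectation values \cite{kuroiwa}, and Lagrangian costs \cite{karimi,gabbassov,vqec}. Recently, Onah and Michielsen \cite{onah1,onah2} gave finite-shot guarantees for constraint-aware QAOA, expressed through the weight that the ansatz or a reference model places on optimal strings. To our knowledge, no cost function has been shown to take QCE to the optimum, with polynomially many shots, on a broad class of constrained problems.

In this paper, we give such a cost function. We prove that it has no traps and that, on every instance, the evolution ends after polynomially many generations with an explicit lower bound on the probability of the optimum. After a fixed tie-breaking of the weights, the bound is a constant whenever the linear relaxation is integral. It also persists under constant readout noise. On instances of this class we prove exponential lower bounds for QAOA at constant depth and for elitist QCE with the DCF, ACF and CVaR costs.

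The construction borrows several classical ideas. Maximum-entropy product distributions on polytopes come from Barvinok and Hartigan \cite{barvinok}, and the use of the ellipsoid method to fit maximum-entropy distributions from Singh and Vishnoi \cite{singh}. We also use the method of multipliers \cite{rockafellar}, the analysis of random coordinate descent \cite{richtarik} and multiplicative drift \cite{drift}. Product states built from a relaxation appear in warm-started QAOA \cite{egger}, where the relaxation is solved beforehand. Our contribution is the complete guarantee for blind mutations and finitely many noisy shots, together with the separations.

\section{The target problem}
This section fixes the notation and defines the quantity that governs our bounds.

\subsection{Mathematical Formulation}
An instance has $m\ge2$ elements and $N\ge2$ subsets $I_1,\dots,I_N$, which we call columns. Column $p$ has an integer weight $0\le w_p\le W$, where $W\ge1$. Let $A$ be the $m\times N$ incidence matrix, $s=\max_p|I_p|$, and $r(x)=Ax-\mathbf 1$. The set partitioning problem is
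\begin{equation}
\text{minimize } w\cdot x\quad\text{subject to } r(x)=0,\ x\in\{0,1\}^N.
\end{equation}
We assume that it is feasible, and write $z^*$ for its optimal value and $\mathcal O$ for its set of optimal strings. The linear relaxation replaces $\{0,1\}^N$ with $[0,1]^N$. Norms without a subscript are Euclidean.

\subsection{QUBO Formulation}
With one qubit per column and a penalty $\rho>0$, the usual unconstrained cost is
\begin{equation}
C(x)=w\cdot x+\rho\|r(x)\|^2.
\label{qubo}
\end{equation}
A string with $r(x)\ne0$ is called a violation.

\subsection{Relaxation Entropy}
Let $h(u)=-u\ln u-(1-u)\ln(1-u)$ and $H(q)=\sum_p h(q_p)$. The fractional solutions that are at least as cheap as the optimum form the polytope
\[
\mathcal P=\{q\in[0,1]^N:\ r(q)=0,\ w\cdot q\le z^*\}.
\]
We define $H^*=\max_{q\in\mathcal P}H(q)$. For $R\ge1$ we also use the softened version
\begin{equation}
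H_R=\max_{q\in[0,1]^N}\big\{H(q)-R(w\cdot q-z^*)_+-R\|r(q)\|\big\},
\label{HR}
\end{equation}
so that $0\le H^*\le H_R$.

The maximum of $h(u)-tu$ is $\ln(1+e^{-t})\le e^{-t}$, and concavity gives $|h(u)-h(u')|\le h(|u-u'|)$. Hence, for all $t\ge0$,
\begin{equation}
H(q)\le H(q')+t\|q-q'\|_1+Ne^{-t}.
\label{cont}
\end{equation}
If $\mathcal P$ lies within $\ell_1$ distance $k\le N$ of one binary string, the choice $t=\ln(N/k)$ gives $H^*\le k\ln(eN/k)$. If the relaxation has a unique optimum and it is integral, then $H^*=0$.

\begin{lemma}\label{lem:R}
We have $H_R\le H^*+1$ for $R=N^{N+3}W$. If $A$ is totally unimodular, $R=N^3W\ln N$ suffices.
\end{lemma}
\begin{IEEEproof}
We use the sensitivity theorem for linear systems \cite[Thm.~10.5]{schrijver}. It states that if a solvable system of inequalities in $N$ variables has an integer matrix with subdeterminants at most $D$ in absolute value, then a point violating each inequality by at most $\epsilon$ is within $\ell_\infty$ distance $ND\epsilon$ of a solution.

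The system defining $\mathcal P$ has rows from $\pm A$, signed unit rows, and the row $w$. Thus $D\le N!\,W$ in general and $D\le NW$ in the totally unimodular case. In both cases $R\ge N^2D\ln N$. Given $q\in[0,1]^N$, put $\epsilon=(w\cdot q-z^*)_++\|r(q)\|$. Some $q'\in\mathcal P$ satisfies $\|q-q'\|_1\le N^2D\epsilon$. Then \eqref{cont} with $t=\ln N$ gives $H(q)\le H^*+R\epsilon+1$.
\end{IEEEproof}

\section{QAOA and QCE: A brief description}
We now specify the versions of the two methods to which our statements refer.

\subsection{Quantum Approximate Optimization Algorithm}
QAOA with $L$ layers starts from $|+\rangle^{\otimes N}$. Each layer applies $e^{-i\gamma C}$ and then the same $R_x$ rotation to every qubit, with two free angles per layer.

\subsection{Quantum Circuit Evolution}
We use the gates and probabilities of \cite{acf}. The nine gate types are $R_a$, $CR_a$ and $R_{aa}$ for $a\in\{x,y,z\}$. A random gate has uniformly random type, qubits and angle in $[0,2\pi)$. Circuits act on $|0\rangle^{\otimes N}$, and the first parent is one random gate.

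A generation creates four independent offspring. Each results from one of four equally likely mutations: inserting a random gate, deleting a gate, swapping a uniformly chosen gate for a random gate, or modifying an angle. Selection is elitist, as in \cite{franken}. The parent competes with its stored cost, and the circuit of lowest cost survives. Ties are broken without reference to the instance or the qubit labels.

A circuit is scored from $S$ shots. DCF averages $C$ over all shots, and CVaR over the $\lceil\alpha S\rceil$ cheapest ones, where $0<\alpha\le1$. ACF averages over the feasible shots if there are any. Otherwise it averages over the violations other than the most frequent one. When the batch consists of a single repeated violation, we allow ACF any value at least as large as the cost of that string.

We call a circuit \emph{single-layer} if each qubit carries at most one gate, of type $R_x$ or $R_y$. Its output bits are independent, with means $q_p(U)=\sin^2(\theta_p/2)$. Put $\varphi(u)=\arcsin\sqrt u$. A uniform angle $\theta_p$ makes $\varphi(q_p)$ uniform on $[0,\pi/2]$. The convergence proof uses the mutation probabilities only through the following property.

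\smallskip
\noindent\textbf{(M)} For a single-layer parent and any qubit $p$, with probability at least $1/(18N^2)$ an offspring has a fresh $R_x$ or $R_y$ gate with uniform angle as its only gate on $p$, and is otherwise unchanged.
\smallskip

Indeed, on an empty qubit an insertion does this with probability $\frac14\cdot\frac29\cdot\frac1N$. On an occupied qubit a swap does it with probability at least $\frac14\cdot\frac1N\cdot\frac29\cdot\frac1N$.

\section{Introduction of the Entropic Cost Function}
For a single-layer circuit with means $q$, the expectation of \eqref{qubo} is
\[
w\cdot q+\rho\|r(q)\|^2+\rho\sum_p|I_p|\,q_p(1-q_p).
\]
The first two terms are convex. The last one is the variance of the constraints, and it creates the barriers between binary strings. We remove it, reward entropy, and add a memory $\lambda\in\mathbb R^m$ of past violations:
\begin{equation}
\Phi_{\beta,\lambda}(q)=\beta\,w\cdot q+\lambda\cdot r(q)+\frac{\|r(q)\|^2}{2s}-H(q).
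\label{ecf}
\end{equation}
A circuit that is not single-layer receives cost $+\infty$ and is not executed. This does not raise the minimum of \eqref{ecf}, because single-layer circuits realize every vector of means.

\subsection{Entropic Cost Function Framework}
Each circuit carries a \emph{table} $Q$ of estimated means, and its cost is $\Phi_{\beta,\lambda}(Q)$. Let $\omega=\pi/(32N)$ and
\[
\mathcal G=\{\sin^2(j\omega):\ j=0,1,\dots,16N\}.
\]
To \emph{read} qubit $p$, we take its frequency $f_p$ of ones in $S$ shots, round $\varphi(f_p)$ to the nearest multiple $j\omega$, and set $Q_p=\sin^2(j\omega)$. An offspring inherits the table of its parent, except that qubits with a new or modified gate are read again and empty qubits receive $0$.

The generations are grouped into $K$ epochs. After each epoch, $\lambda$ is updated from the mean violation $r=r(Q)$ by one of two rules. The \emph{plain rule} is a running sum:
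\begin{equation}
\lambda\leftarrow\lambda+r/s,\qquad K=\lceil sR^2\rceil.
\label{plain}
\end{equation}
The \emph{rescaled rule} keeps an $m\times m$ matrix $M$. It does nothing if $r=0$. Otherwise, with $g=Mr/\sqrt{r^{T}Mr}$, it sets
\begin{equation}
\lambda\leftarrow\lambda+\frac{g}{m+1},\quad
M\leftarrow\frac{m^2}{m^2-1}\Big(M-\frac{2gg^{T}}{m+1}\Big).
\label{rescaled}
\end{equation}
It uses $K=\lceil2m(m+1)\ln(4NR\sqrt m)\rceil$. This is the ellipsoid update. Both rules act on the cost only, and the gates change solely through mutation and selection.

For a failure probability $0<\eta\le1/2$, let $\Lambda=\ln(NmWR/\eta)$. With a sufficiently large absolute constant $c$, set
\begin{gather*}
G=\lceil cN^3\Lambda\rceil,\qquad S=\lceil cN^2\Lambda\rceil,\\
B=\{0\}\cup\{R(1-1/N)^j:\ 0\le j\le\lceil N\ln(NWR)\rceil\}.
\end{gather*}

\begin{algorithm}
\caption{QCE with the entropic cost function}
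\label{alg:ecf}
\begin{algorithmic}[1]
\FOR{each $\beta\in B$}
\STATE \textbf{Initialize:} empty circuit $U$, $Q=0$, $\lambda=0$, $M=4R^2\,\mathrm{Id}$
\FOR{$k=1,\dots,K$}
\STATE \textbf{Evolve:} recompute the parent's cost from $Q$ and run $G$ generations with cost $\Phi_{\beta,\lambda}$
\STATE \textbf{Record:} $U$, $Q$ and $v_k=\Phi_{\beta,\lambda}(Q)$
\STATE \textbf{Adapt:} apply \eqref{plain} or \eqref{rescaled}
\ENDFOR
\STATE \textbf{Return:} the record with the largest $v_k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

A candidate solution is obtained by measuring a returned circuit once and flipping each bit independently with probability $\delta=1/(2N)$. Its law is $\pi_{q(U)}$, where $\pi_q$ denotes the product distribution with means $\delta+(1-2\delta)q_p$. The classical work per generation is a polynomial number of real arithmetic operations.

\section{Analytical Results}
We first state the guarantee and its consequences. The subsections then treat the noise-free case, the noisy case, and the comparison with earlier methods.

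\begin{theorem}\label{thm:main}
Take any feasible instance, any $R\ge1$ and either update rule. Without noise, Algorithm~\ref{alg:ecf} runs for $O(N^4K\Lambda^2)$ generations with $O(N^2\Lambda)$ shots each, and returns $O(N\Lambda)$ single-layer circuits. With probability at least $1-\eta$, one returned circuit $U$ and its table $Q$ satisfy
\begin{equation}
\min\{\pi_{q(U)}(x),\,\pi_Q(x)\}\ge\frac{e^{-H_R}}{56}\quad\text{for all }x\in\mathcal O.
\label{main}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:all}
With the rescaled rule and $R=N^{N+3}W$, there are $O(N^4m^2\Lambda^3)$ generations, where $\Lambda=O(N\ln N+\ln(mW/\eta))$. Drawing
\[
\big\lceil160\,e^{H^*}\ln(1/\eta)/|\mathcal O|\big\rceil
\]
candidates from each returned circuit finds an optimum with probability at least $1-2\eta$. For totally unimodular $A$, the plain rule with $R=N^3W\ln N$ gives the same conclusion after a number of generations polynomial in $N,m,W$ and $\ln(1/\eta)$.
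\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:R}, the bound \eqref{main} is at least $e^{-H^*}/160$. Sum it over $\mathcal O$.
\end{IEEEproof}

\begin{corollary}\label{cor:lp}
Suppose that every optimal vertex of the linear relaxation is integral. After a fixed tie-breaking of the weights, QCE-ECF finds an optimum with probability at least $1-2\eta$, using a total number of shots polynomial in $N,m,\ln W$ and $\ln(1/\eta)$.
\end{corollary}
\begin{IEEEproof}
Use $w'_p=2^NN!\,w_p+2^{p-1}$. The coordinates of a vertex have a common denominator at most $N!$, so a non-optimal vertex has $w$-weight at least $z^*+1/N!$. The added terms total less than $2^N$ and distinguish all binary strings. Therefore the relaxation with weights $w'$ has a unique optimum, which lies in $\mathcal O$. The new instance has $H^*=0$ and weights of $O(N\ln N+\ln W)$ bits, so Corollary~\ref{cor:all} applies.
\end{IEEEproof}

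Corollary~\ref{cor:lp} covers all totally unimodular and all balanced matrices \cite{fho}, with arbitrary weights.

The exponent $H^*$ cannot be lowered for product states when $\mathcal P$ is the convex hull of $\mathcal O$. In that case the maximizer of $H$ is the mean of a distribution on $\mathcal O$. For any product law $\pi$, the average of $-\ln\pi(x)$ under that distribution is a cross-entropy, and so is at least $H^*$. Some $x\in\mathcal O$ then has $\pi(x)\le e^{-H^*}$.

\subsection{Noise-Free analysis}
Fix $\beta$ and $\lambda$, and write $\Phi_{\beta,\lambda}=\Phi=F-H$. The function $F$ is a convex quadratic, with $\partial_p^2F=|I_p|/s\le1$ and $F(x)=\beta w\cdot x$ for feasible $x$. Since $h'$ diverges at $0$ and $1$, the minimum $\Phi^\circ$ over $[0,1]^N$ is attained at an interior point $q^\circ$. Put
\[
E(Q)=\Phi(Q)-\Phi^\circ,\qquad \xi=\tfrac{45}{2}N\omega^2<\tfrac1{4N}.
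\]
The binary relative entropy $\kl(a\|u)$ is the Bregman divergence of $-h$. It satisfies the standard Hellinger and chi-square bounds
\begin{equation}
2-2\cos\big(\varphi(a)-\varphi(u)\big)\le\kl(a\|u)\le\frac{(a-u)^2}{u(1-u)}.
\label{kl}
\end{equation}
The left side equals $(\sqrt a-\sqrt u)^2+(\sqrt{1-a}-\sqrt{1-u})^2$.

The first lemma shows that the cost has no traps.

\begin{lemma}\label{lem:trap}
For $Q\in\mathcal G^N$, let $\Delta_p\ge0$ be the largest decrease of $\Phi$ obtained by replacing $Q_p$ with a point of $\mathcal G$. If $E(Q)>\xi$, then $\sum_p\Delta_p\ge\frac25E(Q)$.
\end{lemma}
\begin{IEEEproof}
Let $\sigma=q^\circ-Q$ and
\[
\gamma_p=-\sigma_p\,\partial_pF(Q)+h(q^\circ_p)-h(Q_p).
\]
Convexity of $F$ gives $\sum_p\gamma_p\ge E(Q)$. Move coordinate $p$ alone by $t\sigma_p$, with $0\le t\le1$. Since $\partial_p^2F\le1$ and $-h''\ge4$, the change in $\Phi$ is at most
\[
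-t\gamma_p+\big(t^2/2-2t(1-t)\big)\sigma_p^2.
\]
At $t=4/5$ this equals $-\frac45\gamma_p$.

It remains to account for the grid. Let $u\in(0,1)$ minimize $\Phi$ along coordinate $p$. The value at a point $a$ exceeds this minimum by at most $\frac12(a-u)^2+\kl(a\|u)$. This expression and $\mathcal G$ are symmetric under reflection about $1/2$, so assume $u\le1/2$. Let $a$ be the largest grid point not exceeding $u$. Then
\[
u-a=\sin\big(\varphi(u)-\varphi(a)\big)\sin\big(\varphi(u)+\varphi(a)\big)\le2\omega\sqrt u.
\]
By \eqref{kl}, the excess is at most $\omega^2+8\omega^2$. Hence $\Delta_p\ge\frac45\gamma_p-9\omega^2$. Sum over $p$ and use $9N\omega^2=\frac25\xi$.
\end{IEEEproof}

Call a reading \emph{accurate} if $|\varphi(f_p)-\varphi(q_p)|<\omega/4$. It then gives
\begin{equation}
|\varphi(Q_p)-\varphi(q_p)|\le\omega.
\label{close}
\end{equation}
Inherited entries retain this property, since $q_p$ depends only on the gate on qubit $p$.

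\begin{lemma}\label{lem:epoch}
With probability at least $1-\eta$, all readings are accurate and every epoch ends with $E(Q)\le\xi$.
\end{lemma}
\begin{IEEEproof}
By Chernoff's bound and \eqref{kl}, a reading is inaccurate with probability at most $2e^{-S\omega^2/32}$. There are $e^{O(\Lambda)}$ readings, so for large $c$ all are accurate except with probability $\eta/2$. Consider the process in which any inaccurate frequency is replaced by $q_p$ itself. It coincides with the algorithm when all readings are accurate, so it suffices to bound its failure probability by $\eta/2$.

We first bound the range of $\Phi$. We always have $\|r\|\le N\sqrt m$, so the plain rule gives $\|\lambda\|\le KN\sqrt m$. For the rescaled rule,
\[
\|g\|^2\le\|M\|\le4R^2e^{K/(m^2-1)}=e^{O(\Lambda)}.
\]
In both cases $\|\lambda\|\le e^{O(\Lambda)}$, and therefore $E(Q)\le e^{O(\Lambda)}$ for every table.

Let $E_t$ be the value of $E$ after $t$ generations of an epoch. It never increases. A uniform angle puts $\varphi(q_p)$ within $\omega/4$ of a given grid angle with probability at least $1/(64N)$, and an accurate reading then returns that grid point. By (M), the first offspring realizes the decrease $\Delta_p$ with probability at least $\kappa=1/(1152N^3)$. These events are disjoint for different $p$. Lemma~\ref{lem:trap} now gives
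\[
\mathbb E[E_{t+1}\mid\text{past}]\le(1-2\kappa/5)E_t\quad\text{if }E_t>\xi.
\]
So the mean of $E_t\mathbf 1[E_t>\xi]$ shrinks by this factor in every generation, and
\[
\Pr[E_G>\xi]\le e^{-2\kappa G/5}\,e^{O(\Lambda)}/\xi.
\]
For large $c$ this is at most $\eta/(2K|B|)$. Take a union bound over the epochs.
\end{IEEEproof}

Next we convert the value of the cost into a probability.

\begin{lemma}\label{lem:read}
If $E(Q)\le\xi$ and $q$ satisfies \eqref{close} for all $p$, then every feasible $x$ has
\[
\pi_q(x)\ge\frac1{4e}\exp(\Phi^\circ-\beta w\cdot x).
\]
\end{lemma}
\begin{IEEEproof}
Let $u_p$ and $u^\circ_p$ be the probabilities of the outcome $x_p$ for bits with means $q_p$ and $q_p^\circ$. Stationarity of $q^\circ$ means that $\ln\big(q^\circ_p/(1-q^\circ_p)\big)=-\partial_pF(q^\circ)$. Together with convexity of $F$, this gives
\begin{align}
\sum_p\ln u^\circ_p&=-H(q^\circ)-\nabla F(q^\circ)\cdot(x-q^\circ)\nonumber\\
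&\ge\Phi^\circ-F(x)=\Phi^\circ-\beta w\cdot x.
\label{ideal}
\end{align}

Put $k_p=\kl(Q_p\|q_p^\circ)$. The same two facts give $\sum_pk_p\le E(Q)\le\xi$. By \eqref{kl} and \eqref{close}, $\sqrt{u^\circ_p}\le\sqrt{u_p}+\epsilon_p$ with $\epsilon_p=\omega+\sqrt{k_p}$. Moreover,
\[
\sum_p\epsilon_p^2\le2N\omega^2+2\xi=47N\omega^2\le\delta.
\]
The Cauchy--Schwarz inequality yields $u^\circ_p\le(u_p+\delta)(1+\epsilon_p^2/\delta)$. Hence $\prod_p(u_p+\delta)\ge e^{-1}\prod_pu^\circ_p$. Finally,
\[
\pi_q(x)=\prod_p\big(\delta+(1-2\delta)u_p\big)\ge(1-2\delta)^N\prod_p(u_p+\delta),
\]
and $(1-2\delta)^N\ge1/4$. Combine this with \eqref{ideal}.
\end{IEEEproof}

The adaptation of $\lambda$ serves to make $\Phi^\circ$ large. Define
\[
\Gamma(\beta,\lambda)=\min_{q\in[0,1]^N}\{\beta w\cdot q+\lambda\cdot r(q)-H(q)\}.
\]

\begin{lemma}\label{lem:dual}
Fix $\beta$ and any $\lambda^*$ with $\|\lambda^*\|\le R$. Under either rule, and whatever tables are recorded, $\max_kv_k\ge\Gamma(\beta,\lambda^*)-1/2$.
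\end{lemma}
\begin{IEEEproof}
Let $\lambda_k$ be the multiplier in epoch $k$ and $r_k$ the violation of its final table. Using that table in the definition of $\Gamma$ gives, for every $\lambda$,
\begin{equation}
\Gamma(\beta,\lambda)\le v_k+(\lambda-\lambda_k)\cdot r_k-\|r_k\|^2/(2s).
\label{cut}
\end{equation}
Under the plain rule, the right side at $\lambda=\lambda^*$ equals
\[
v_k+\tfrac s2\big(\|\lambda_k-\lambda^*\|^2-\|\lambda_{k+1}-\lambda^*\|^2\big).
\]
Averaging over $k$ gives $\Gamma(\beta,\lambda^*)\le\max_kv_k+sR^2/(2K)$, as required.

Under the rescaled rule, the claim follows from \eqref{cut} if some $r_k=0$. Otherwise, consider the ellipsoid with center $\lambda_k$ and matrix $M$. The update \eqref{rescaled} produces an ellipsoid containing the half on which $(\lambda-\lambda_k)\cdot r_k\ge0$, and multiplies the volume by less than $e^{-1/(2m+2)}$ \cite[Thm.~13.1]{schrijver}.

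The initial ellipsoid is the ball of radius $2R$. It contains the ball of radius $1/(2N\sqrt m)$ about $\lambda^*$. After $K$ updates its volume is less than that of this small ball. So some $\lambda$ in the small ball has $(\lambda-\lambda_k)\cdot r_k<0$ for some $k$, and \eqref{cut} gives $\Gamma(\beta,\lambda)\le v_k$. Since $\Gamma(\beta,\cdot)$ is $N\sqrt m$-Lipschitz, $\Gamma(\beta,\lambda^*)\le v_k+1/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
There are $|B|KG$ generations and $|B|=O(N\Lambda)$, which gives the resource bounds. Let
\begin{align*}
\ell(\beta,\lambda)&=\beta z^*-\Gamma(\beta,\lambda)\\
&=\max_q\{H(q)-\beta(w\cdot q-z^*)-\lambda\cdot r(q)\}.
\end{align*}
This function is convex, and $\ell(0,0)=N\ln2$. By the minimax theorem, its minimum over $0\le\beta\le R$ and $\|\lambda\|\le R$ is the quantity $H_R$ in \eqref{HR}. Let $(\beta_0,\lambda_0)$ attain it.

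If $\beta_0\le1/(NW)$, then $\ell(0,\lambda_0)\le H_R+1$, because $|w\cdot q-z^*|\le NW$. Otherwise $t\beta_0\in B$ for some $t\in[1-1/N,1]$, and convexity gives $\ell(t\beta_0,t\lambda_0)\le H_R+\ln2$. In both cases there are $\beta\in B$ and $\|\lambda^*\|\le R$ with
\[
\Gamma(\beta,\lambda^*)\ge\beta z^*-H_R-1.
\]

Consider the record returned for this $\beta$, with value $v$, on the event of Lemma~\ref{lem:epoch}. By Lemma~\ref{lem:dual} and $\xi<1/8$, its epoch has
\[
\Phi^\circ\ge v-\xi\ge\beta z^*-H_R-13/8.
\]
Apply Lemma~\ref{lem:read} with $q=q(U)$ and with $q=Q$. Since $4e^{21/8}<56$, we obtain \eqref{main}.
\end{IEEEproof}

\subsection{Noise-induced analysis}
Suppose that, for single-layer circuits, the recorded bit $p$ is one with probability $a_p+b_pq_p(U)$. The constants $a_p$ and $b_p$ are unknown, and we only assume a known bound $b_p\ge b>0$. Different shots are independent, but errors within a shot may be arbitrarily correlated.

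Readout flips at rates $e_0$ and $e_1$ give $b_p=1-e_0-e_1$. Depolarization or amplitude damping of each qubit after the layer also has this form. Two-qubit gates may be arbitrarily noisy, since they are never executed.

Before the evolution, we measure the empty circuit and the circuit with $R_y(\pi)$ on every qubit, obtaining frequencies $f_p^0$ and $f_p^1$. In each reading we replace $f_p$ with $(f_p-f_p^0)/(f_p^1-f_p^0)$, clipped to $[0,1]$ and taken as $0$ if undefined.

\begin{theorem}\label{thm:noise}
With this correction and $S=\lceil cN^4\Lambda/b^2\rceil$, the bound \eqref{main} holds under noise with probability at least $1-\eta$, after the same number of generations. Corollaries~\ref{cor:all} and~\ref{cor:lp} hold with an extra factor $O(N^2/b^2)$ in the shots if candidates are drawn from $\pi_Q$.
\end{theorem}
\begin{IEEEproof}
Let $\tau=(64N)^{-2}$ and $\epsilon=b\tau/10$. By Hoeffding's inequality and a union bound, all raw frequencies, including those of the calibration, are within $\epsilon$ of their means except with probability $\eta/2$. Each corrected frequency is then within $4\epsilon/(b-2\epsilon)<\tau$ of $q_p$. For $u,u'\in[0,1]$ we have
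\[
|u-u'|\ge\sin^2\big(\varphi(u)-\varphi(u')\big)\ge\tfrac4{\pi^2}\big(\varphi(u)-\varphi(u')\big)^2.
\]
The angular error is thus less than $\frac\pi2\sqrt\tau=\omega/4$, so every reading is accurate. The proof of Theorem~\ref{thm:main} uses the measurements only through this property.
\end{IEEEproof}

Drawing candidates from the table matters here. Under independent flips at rate $\nu\le1/2$, no circuit outputs a given string with probability above $(1-\nu)^N$. Any method that waits to observe a unique optimum in a raw shot therefore needs exponentially many shots at constant $\nu>0$.

\subsection{Comparison with QAOA, QCE-DCF and QCE-ACF}
For $n\ge3$ and $d\ge0$, define the instance $\mathcal J(n,d)$ on the elements $1,\dots,2n$. It has the $2n-1$ columns $\{j,j+1\}$, of weight $0$, and $d$ columns containing all elements, of weight $1$. Thus $N=2n-1+d$.

The unique optimum $y$ selects the pairs with odd $j$. The only other feasible strings are the $d$ \emph{decoys}, each selecting one full column. We take $\rho>1$, so every violation has $C>1$.

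The matrix is an interval matrix, hence totally unimodular, and $\mathcal P=\{y\}$. By Corollary~\ref{cor:all}, QCE-ECF solves these instances with polynomially many shots under either rule. The next theorem shows that the earlier methods do not, even without noise. Part (i) adapts the needle argument of black-box complexity \cite{droste}, and part (ii) the locality argument of \cite{bravyi,fgg}.

\begin{theorem}\label{thm:lower}
(i) Let $d\ge1$. A run of elitist QCE fails to measure $y$ in its first $T$ shots with probability at least
\begin{equation}
P_0\Big(1-T\Big/\tbinom{2n-1}{n}\Big),
\label{lower}
\end{equation}
where $P_0=d/(9N)$ for ACF and $P_0=d/(9N\sqrt S)$ for DCF and CVaR. This holds for every $S$ and for every mutation operator, with any gates, that ignores the instance and treats the qubits symmetrically.

(ii) Let $d=0$. For all angles, one shot of QAOA with $L$ layers equals $y$ with probability at most $4^{-\lfloor N/(4L+2)\rfloor}$.
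\end{theorem}
\begin{IEEEproof}
(i) A batch without $y$ has cost at least $1$. Equality holds exactly when it contains at least $\vartheta$ decoy shots, where $\vartheta=1$ for ACF, $\vartheta=S$ for DCF and $\vartheta=\lceil\alpha S\rceil$ for CVaR.

With probability $2d/(9N)$, the initial gate is $R_x$ or $R_y$ on the qubit of a full column. Its first shot is then a decoy with probability $1/2$. All $S$ shots are decoys with probability
\[
\frac1{2\pi}\int_0^{2\pi}\sin^{2S}(\theta/2)\,d\theta=\binom{2S}{S}4^{-S}\ge\frac1{2\sqrt S}.
\]
So, with probability at least $P_0$, such a gate is chosen and its stored cost is $1$. Condition on this event.

Assign the pair columns to their $2n-1$ qubits by a uniformly random bijection. Then $y$ is uniform among $\binom{2n-1}{n}$ strings. Consider an auxiliary run that gives cost $1$ to batches with at least $\vartheta$ decoys and cost $+\infty$ to all others. It is independent of the bijection. It also agrees with the true run until $y$ is first measured, because until then both runs reject every offspring of cost above $1$. Each of its shots equals $y$ with probability at most $1/\binom{2n-1}{n}$. This proves \eqref{lower} on average over the bijection. By symmetry, the probability is the same for every bijection.

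(ii) In this case
\[
C(x)=\rho\Big(2n-2\sum_{j=1}^{N}x_j+2\sum_{j=1}^{N-1}x_jx_{j+1}\Big).
\]
Each layer enlarges the support of an observable by one site on each side. For $L<j\le N-L$, the evolved observable for bit $j$ is therefore supported on $[j-L,j+L]$, and these observables are translates of one another.

Take the sites $j=L+1+k(2L+1)$ with $0\le k<\lfloor N/(2L+1)\rfloor$. Their supports are disjoint and the initial state is a product. So their bits are independent with a common mean $u$. The string $y$ alternates along these sites, and each successive pair agrees with it with probability $u(1-u)\le1/4$. There are $\lfloor N/(4L+2)\rfloor$ disjoint pairs.
\end{IEEEproof}

For $d=1$, summing \eqref{lower} over $T$ shows that QCE-ACF needs $\Omega(2^N/N^{3/2})$ shots in expectation. This is within a polynomial factor of blind guessing. For $d=2n-1$ we have $\binom{2n-1}{n}\ge T_0=2^{N/2}/\sqrt{N+2}$, and QCE-ACF stagnates with constant probability. Table~\ref{tab:cmp} collects the bounds.

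\begin{table}[htbp]
\caption{Probability of missing the optimum of $\mathcal J(n,d)$ in $T$ shots}
\label{tab:cmp}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Method}&$d$&\textbf{Proved bound}\\
\hline
QAOA, $L$ layers&$0$&$\ge1-T\,4^{-\lfloor N/(4L+2)\rfloor}$\\
QCE-DCF, CVaR&$2n-1$&$\ge(1-T/T_0)/(18\sqrt S)$\\
QCE-ACF&$2n-1$&$\ge(1-T/T_0)/18$\\
\hline
QCE-ECF&any&$\le2^{-N}$ for some $T=\mathrm{poly}(N)$\\
\hline
\end{tabular}
\end{table}

\section{Comments and conclusions}
Theorem~\ref{thm:lower} identifies a weakness of discarding violations. Once a good feasible string has been stored, the discarded shots can no longer guide the search, and neither depth nor entanglement repairs this. The bound concerns one elitist run with stored costs. It does not cover restarts, remeasurement of the parent, selection among the offspring alone (the literal reading of the pseudocode in \cite{acf}), or the initialization used in \cite{apcd}.

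QCE-ECF uses every shot. On every instance it needs polynomially many generations and depth one, and the remaining difficulty is confined to the sampling factor $e^{H^*}$. This factor disappears for integral relaxations. On a fault-tolerant device, one can prepare $\pi_Q$ with one layer of rotations and apply generalized minimum finding \cite{apeldoorn} to reduce it to $e^{H^*/2}$.

The guarantee has limits. The selected circuits are product circuits and can be sampled classically, and the instances of Corollary~\ref{cor:lp} are also solvable by linear programming. We do not improve the worst-case complexity of set partitioning, for whose unweighted form a subexponential classical algorithm has been reported \cite{chen}. The rescaled rule is a classical optimization step on the $m$ multipliers, while the plain rule avoids it at the price of a polynomial dependence on $R$. Our polynomials have high degree, and we make no claim about running times at the 14 and 20 qubits simulated in \cite{acf}.

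To conclude, a suitable adaptive cost turns the avoidance of stagnation in QCE into a theorem, with finite shots and constant readout noise. Whether evolved entangling gates can provably lower the exponent $H^*$ remains open.

\end{document}
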